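\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RGc}{R\Gamma_c}
\renewcommand{\top}{\mathrm{top}}
\renewcommand{\phi}{\varphi}

\begin{document}

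\title[Stalks and the weight zero Mirkovi\'c-Vilonen basis]{Equivariant stalks and the Weyl group action on the weight zero Mirkovi\'c-Vilonen basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that taking equivariant multiplicities of weight zero Mirkovi\'c-Vilonen cycles commutes with the Weyl group. Muthiah conjectured this and proved it for small coweights in type A, and Baumann, Kamnitzer and Knutson proved it in general. Our proof also covers the general case. The multiplicities are the coordinates of one vector in the equivariant stalk of an intersection cohomology sheaf, and this vector is invariant because it comes from the constant sheaf. The only calculation takes place in $\SL_2$.
\end{abstract}

\maketitle

\section{Introduction}

Under the Geometric Satake equivalence \cite{MV}, each irreducible representation of a reductive group acquires a basis indexed by subvarieties of an affine Grassmannian, the Mirkovi\'c-Vilonen (MV) cycles. The group itself is produced by Tannakian reconstruction, so it is hard to see how a given element moves this basis. For the Weyl group acting on the zero weight space, Muthiah \cite{Muthiah} discovered that the action is reflected in the equivariant multiplicities of the cycles. The purpose of this paper is to explain this directly.

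\subsection{Main theorem}

Let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$, and let $\lambda$ be a dominant coweight in the coroot lattice. Put $Y_\lambda = \overline{\Gr^\lambda} \cap S_0$, where $S_0$ is the semi-infinite orbit through the base point $0$ of the affine Grassmannian. The components of $Y_\lambda$ are the MV cycles of weight zero. Their classes form a basis of the top Borel-Moore homology $H_\top(Y_\lambda)$, which is dual to the zero weight space of the $G^\vee$-module $V(\lambda)$ and is thereby a $W$-module. Write $e^T_0(Z)$ for the equivariant multiplicity at $0$ of a component $Z$.

\begin{Theorem}[Theorem \ref{thm:main} below]
  \label{thm:intro}
  The linear map
  \begin{align*}
    H_\top(Y_\lambda) \rightarrow \Frac(H^\bullet_T(\pt)), \qquad [Z] \mapsto e^T_0(Z),
  \end{align*}
  commutes with $W$.
\end{Theorem}

\noindent The main theorem of \cite{Muthiah} is the case $G = \SL_d$, $\lambda \leq d\omega_1$. The general statement is the conjecture made there, which was first proved in \cite[Theorem 1.5]{BKK}.

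\subsection{Description of the proof}

The normalizer of $T$ does not preserve $Y_\lambda$, but it does fix the point $0$. So $W$ acts on the $T$-equivariant cohomology of the stalk $\IC_\lambda|_0$. With $Q = \Frac(H^\bullet_T(\pt))$, restriction from $S_0$ to $0$ gives an isomorphism
\begin{align*}
  r : Q \otimes V(\lambda)_0 \overset{\sim}{\longrightarrow} Q \otimes_{H^\bullet_T(\pt)} H^\bullet_T(\IC_\lambda|_0).
\end{align*}
The section $1$ of the constant sheaf gives a $W$-invariant vector $u_\lambda$ on the right. Our main observation (Proposition \ref{prop:coordinates}) is that
\begin{align}
  \label{eq:intro}
  u_\lambda = \sum_Z e^T_0(Z)\, r(v_Z),
\end{align}
where $\{v_Z\}$ is the MV basis. We use this formula twice. In semisimple rank one it has a single term, and it shows that $r$ is $W$-equivariant. Restriction to Levi subgroups extends the equivariance of $r$ to every $G$. Then \eqref{eq:intro} says that $\sum_Z e^T_0(Z) \otimes v_Z$ is invariant, which is the theorem.

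\subsection{Remarks about earlier work}

\subsubsection{Previous proofs}
Muthiah passes from MV cycles to Springer fibers using the theorem of Braverman, Gaitsgory and Vybornov \cite{BGV}. He computes the Weyl group action there by convolution, compares two bijections with orbital varieties, and concludes with Hotta's theorem \cite{Hotta}.

Baumann, Kamnitzer and Knutson \cite{BKK} assemble the MV bases into a basis of $\CC[N]$, where $N \subset G^\vee$ is a maximal unipotent subgroup. They compute the Duistermaat-Heckman measure of a cycle from its basis vector, either through the action of the principal nilpotent $e$ by hyperplane sections \cite{Vasserot} or through the universal centralizer \cite{YZ}. This expresses the multiplicity, as a function of a regular Cartan element $x$, in terms of the element of $N$ conjugating $x$ to $x+e$. The Weyl symmetry of that expression is a further theorem.

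We need none of these ingredients. We quote the localization theorem and three standard parts of Geometric Satake: the weight functors, the definition of the MV basis, and restriction to a Levi subgroup. These three are statements about non-equivariant cohomology.

\subsubsection{Sources of the method}
Comparing a (co)stalk with a weight space by localization, and reducing to rank one by Levi restriction, is the method of Braverman and Finkelberg \cite{BF} and of Ginzburg and Riche \cite{GR}. Achar, Henderson and Riche \cite{AHR} use the same reduction for zero weight spaces of small representations. In particular, the equivariance of $r$ is not new in substance. Up to duality, it is the weight zero, $\hbar=0$ case of the description of the dynamical Weyl group in \cite{BF}. We prove it directly and use no theorem from these papers. Our contribution is formula \eqref{eq:intro}, which links the stalk to Muthiah's conjecture and also disposes of the rank one case.

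\section{Notation and preliminaries}

Sheaves and (co)homology have complex coefficients. Fix a Borel subgroup $B = TU$ of $G$, with unipotent radical $U$. Let $R = H^\bullet_T(\pt)$, and let $Q$ be its fraction field. We regard characters of $T$ as elements of $H^2_T(\pt)$. The set of irreducible components of a variety $Y$ is denoted $\Irr(Y)$.

\subsection{Equivariant sheaves}

Let $L$ be a Levi subgroup with $T \subseteq L \subseteq G$, and let $D_L(X)$ be the bounded constructible equivariant derived category of an $L$-variety $X$ \cite{BL}. For $\cF \in D_L(X)$ and an $L$-stable locally closed subset $A \subseteq X$, we have an object $\RGc(A,\cF)$ of $D_L(\pt)$. Its $T$-equivariant cohomology is written $H^\bullet_{T,c}(A,\cF)$. If $A' \subseteq A$ is closed and $L$-stable, there is a restriction morphism $\RGc(A,\cF) \rightarrow \RGc(A',\cF)$ in $D_L(\pt)$. These morphisms are transitive and natural in $\cF$. For a fixed point $0$, the object $\RGc(\{0\},\cF)$ is the stalk $\cF|_0$.

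\subsection{Weyl group action on equivariant cohomology}
\label{sec:weyl}

An object $K \in D_L(\pt)$ is a complex of sheaves on $EG/L$, and $H^\bullet_T(K)$ is the cohomology of its pullback to $EG/T$. The group $W_L = N_L(T)/T$ acts on $EG/T$ over $EG/L$, and hence on $H^\bullet_T(K)$. For $K = \CC$ this is the usual action on $R$. In general the action is semilinear over $R$, so it extends to $Q \otimes_R H^\bullet_T(K)$. By construction, morphisms in $D_L(\pt)$ induce $W_L$-equivariant maps. If $K$ comes from $D_G(\pt)$, the action of $W_L$ is the restriction of the action of $W$.

\subsection{Localization and equivariant multiplicities}

We use the localization theorem with coefficients in a sheaf.

\begin{Theorem}[{\cite[Theorem 6.2]{GKM}}]
  \label{thm:localization}
  If $X$ is a projective $T$-variety and $\cF \in D_T(X)$, then the restriction $H^\bullet_T(X,\cF) \rightarrow H^\bullet_T(X^T,\cF)$ becomes an isomorphism after applying $Q \otimes_R -$.
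\end{Theorem}

By Verdier duality, the equivariant Borel-Moore homology of a $T$-variety $Y$ is
\begin{align}
  \label{eq:bm}
  H^T_k(Y) = \Hom_{D_T(\pt)}\big(\RGc(Y,\CC)[k],\, \CC\big).
\end{align}
Applying such a morphism to a cohomology class gives an $R$-bilinear pairing $\langle\, ,\, \rangle$ between $H^T_\bullet(Y)$ and $H^\bullet_{T,c}(Y)$, with values in $R$. If $Y$ has pure dimension $m$, forgetting equivariance is an isomorphism
\begin{align}
  \label{eq:forget}
  H^T_{2m}(Y) \overset{\sim}{\longrightarrow} H_{2m}(Y) = H^{2m}_c(Y)^*.
\end{align}
It matches the equivariant and ordinary fundamental classes of each $Z \in \Irr(Y)$, and we denote both by $[Z]$.

Suppose also that $Y$ has a single fixed point $0$, and that the tangent weights at $0$ are non-zero. Then the equivariant multiplicity $e^T_0(Z) \in Q$ satisfies $[Z] = e^T_0(Z)\,[0]$ in $Q \otimes_R H^T_\bullet(Y)$ \cite[\S 4.2]{Brion}. Pairing with $c \in H^\bullet_{T,c}(Y)$ gives
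\begin{align}
  \label{eq:multiplicity}
  \langle [Z], c \rangle = e^T_0(Z) \cdot c|_0 .
\end{align}
When $Z$ is smooth at $0$, the multiplicity is the inverse of the product of the tangent weights.

\section{Recollections on Geometric Satake}

Let $\cO = \CC[[t]]$, $\cK = \CC((t))$, and $\Gr = \Gr_G = G(\cK)/G(\cO)$. The base point $0 \in \Gr$ is fixed by $G$. The orbit $S_0 = U(\cK) \cdot 0$ is $T$-equivariantly isomorphic to the kernel of the evaluation $U(\CC[t^{-1}]) \rightarrow U$ at $t = \infty$. So $0$ is its only $T$-fixed point, and the tangent weights there are positive roots. All sheaves below have finite-dimensional support.

\subsection{The zero weight space}
\label{sec:satake}

The category $\Sat_G$ of $G(\cO)$-equivariant perverse sheaves on $\Gr$ is semisimple. Its simple objects are the intersection cohomology sheaves $\IC_\lambda$ of the orbit closures $\overline{\Gr^\lambda}$, for $\lambda$ dominant. The functor $V(\cF) = H^\bullet(\Gr,\cF)$ is an equivalence onto the finite-dimensional representations of $G^\vee$, and it takes $\IC_\lambda$ to the irreducible module $V(\lambda)$ of highest weight $\lambda$ \cite[\S 7]{MV}. By \cite[Theorems 3.5 and 3.6]{MV} we have, naturally in $\cF$,
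\begin{align}
  \label{eq:weight-functor}
  H^0_c(S_0,\cF) = V(\cF)_0, \qquad H^k_c(S_0,\cF) = 0 \quad \text{for } k \neq 0.
\end{align}
The group $W = N_{G^\vee}(T^\vee)/T^\vee$ acts on the zero weight space $V(\cF)_0$.

\subsection{The Mirkovi\'c-Vilonen basis}

Let $\lambda$ be dominant and in the coroot lattice, and let $m$ be its height. Then $\overline{\Gr^\lambda}$ has dimension $2m$. The variety $Y_\lambda = \overline{\Gr^\lambda} \cap S_0$ has pure dimension $m$, and $\Gr^\lambda \cap S_0$ is open and dense in it \cite[Theorem 3.2]{MV}.

The lowest cohomology sheaf of $\IC_\lambda$ sits in degree $-2m$ and is the underived direct image of the constant sheaf on $\Gr^\lambda$. Its section $1$ defines a morphism
\begin{align*}
  \phi : \CC_{\overline{\Gr^\lambda}}[2m] \rightarrow \IC_\lambda
\end{align*}
in $D_G(\overline{\Gr^\lambda})$, equal to the identity over $\Gr^\lambda$. Extension by zero from $\Gr^\lambda \cap S_0$ to $S_0$ therefore factors as
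\begin{align}
  \label{eq:mv}
  H^{2m}_c(\Gr^\lambda \cap S_0) \overset{\sim}{\longrightarrow} H^{2m}_c(Y_\lambda) \overset{\phi}{\longrightarrow} H^0_c(S_0,\IC_\lambda) = V(\lambda)_0 .
\end{align}
This composite is the isomorphism by which the MV basis is defined \cite[Proposition 3.10 and its proof]{MV}. Thus $\phi$ identifies $H_\top(Y_\lambda) = H_{2m}(Y_\lambda)$ with $V(\lambda)_0^*$, and the MV basis $\{v_Z\}$ of $V(\lambda)_0$ is dual to the basis $\{[Z]\}$, where $Z \in \Irr(Y_\lambda)$. As in \cite{Muthiah}, we give $H_\top(Y_\lambda)$ the contragredient $W$-action.

\subsection{Restriction to a Levi subgroup}
\label{sec:levi}

Let $\alpha$ be a simple root. Let $P \supset B$ be the corresponding minimal parabolic subgroup, and let $L \supset T$ be its Levi factor, so that $W_L = \{1,s_\alpha\}$. Write $\Gr_L^\circ$ for the connected component of $\Gr_L$ containing $0$, and $\Gr_P^\circ$ for its preimage in $\Gr_P$. We have $L(\cO)$-equivariant maps
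\begin{align*}
  \Gr_G \overset{i}{\longleftarrow} \Gr_P^\circ \overset{q}{\longrightarrow} \Gr_L^\circ ,
\end{align*}
where $i$ is a locally closed embedding. If $S_0^L = (U \cap L)(\cK) \cdot 0$ denotes the analogue of $S_0$ for $L$, then $q^{-1}(S_0^L) = S_0$. For $\cF \in \Sat_G$, put $\cF_L = q_!\, i^* \cF$. For locally closed $A \subseteq \Gr_L^\circ$, base change gives
\begin{align}
  \label{eq:base-change}
  \RGc(A,\cF_L) = \RGc(q^{-1}(A),\cF),
\end{align}
compatibly with restriction to closed subsets. This holds in $D_T(\pt)$ if $A$ is $T$-stable, and in $D_L(\pt)$ if $A$ is $L$-stable.

\begin{Theorem}[{\cite[Proposition 5.3.29]{BD}, \cite[\S 15]{BR}}]
  \label{thm:levi}
  The complex $\cF_L$ lies in $\Sat_L$, and $V(\cF_L)$ is isomorphic to the $L^\vee$-submodule $\bigoplus_{k \in \ZZ} V(\cF)_{k\alpha^\vee}$ of $V(\cF)$. On zero weight spaces, the isomorphism is given by \eqref{eq:base-change} with $A = S_0^L$.
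\end{Theorem}

\section{Stalks and equivariant multiplicities}

\subsection{Restriction to the base point}

For $\cF \in \Sat_G$, define
\begin{align*}
  M(\cF) = Q \otimes_R H^\bullet_T(\cF|_0).
\end{align*}
Because $\cF|_0 \in D_G(\pt)$, the group $W$ acts on $M(\cF)$ as in \S\ref{sec:weyl}.

By \eqref{eq:weight-functor}, the object $\RGc(S_0,\cF)$ of $D_T(\pt)$ is concentrated in degree zero. Since $T$ is connected, it is the constant object $V(\cF)_0$. Hence $H^\bullet_{T,c}(S_0,\cF) = R \otimes V(\cF)_0$, and restriction from $S_0$ to $0$ gives a $Q$-linear map
\begin{align*}
  r_\cF : Q \otimes V(\cF)_0 \rightarrow M(\cF),
\end{align*}
natural in $\cF$. It is an isomorphism: apply Theorem \ref{thm:localization} on the support of $\cF$ to the extension by zero of $\cF|_{S_0}$, whose stalks vanish at all fixed points other than $0$. We abbreviate $r_\cF(1 \otimes v)$ to $r(v)$.

\subsection{The invariant vector}

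Let $\lambda$ be dominant and in the coroot lattice. The stalk of $\phi$ at $0$ is a morphism $\CC[2m] \rightarrow \IC_\lambda|_0$ in $D_G(\pt)$. It induces an $R$-linear, $W$-equivariant map $R \rightarrow M(\IC_\lambda)$. Let $u_\lambda$ be the image of $1$. Then $u_\lambda$ is $W$-invariant.

\begin{Proposition}
  \label{prop:coordinates}
  In $M(\IC_\lambda)$ we have
  \begin{align*}
    u_\lambda = \sum_{Z \in \Irr(Y_\lambda)} e^T_0(Z)\, r(v_Z).
  \end{align*}
\end{Proposition}

\begin{proof}
  Applying $\RGc(S_0,-)$ to $\phi$ gives a morphism
  \begin{align*}
    \RGc(Y_\lambda,\CC)[2m] \rightarrow V(\lambda)_0 = \bigoplus_Z \CC\, v_Z
  \end{align*}
  in $D_T(\pt)$. By \eqref{eq:bm}, its component along $v_Z$ is an element of $H^T_{2m}(Y_\lambda)$. After forgetting equivariance this element is $[Z]$, by the definition of $v_Z$ following \eqref{eq:mv}. By \eqref{eq:forget} it is $[Z]$ equivariantly as well. So for $c \in H^\bullet_{T,c}(Y_\lambda)$, formula \eqref{eq:multiplicity} gives
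  \begin{align*}
    \phi(c) = \sum_Z \langle [Z],c \rangle \otimes v_Z = c|_0 \cdot \sum_Z e^T_0(Z) \otimes v_Z .
  \end{align*}
  Now restrict to $0$. Restriction commutes with $\phi$, so the left side becomes $c|_0 \cdot u_\lambda$. The right side becomes $c|_0 \cdot \sum_Z e^T_0(Z)\, r(v_Z)$. By Theorem \ref{thm:localization}, applied to the extension by zero of $\CC_{Y_\lambda}$ to $\overline{\Gr^\lambda}$, we may choose $c$ with $c|_0 \neq 0$. Dividing by $c|_0$ finishes the proof.
\end{proof}

\section{Comparing the two Weyl group actions}

Let $W$ act diagonally on $Q \otimes V(\cF)_0$. On the second factor this action comes from $G^\vee$, whereas the action on $M(\cF)$ comes from $G$. We show that $r_\cF$ intertwines them. Both actions are semilinear over $Q$, so it suffices to check that $r(wv) = w\, r(v)$ for $w \in W$ and $v \in V(\cF)_0$.

\subsection{Semisimple rank one}

\begin{Proposition}
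  \label{prop:rank-one}
  If $G$ has semisimple rank one, then $r_\cF$ is $W$-equivariant for all $\cF \in \Sat_G$.
\end{Proposition}

\begin{proof}
  Let $\alpha$ be the positive root and $s$ the reflection. By semisimplicity and naturality, we may assume $\cF = \IC_\lambda$. If $\lambda \notin \ZZ\alpha^\vee$, the support of $\cF$ misses $S_0$ and both sides vanish. So let $\lambda = k\alpha^\vee$ with $k \geq 0$.

  Through the root homomorphism $\SL_2 \rightarrow G$, the map
  $f \mapsto \left(\begin{smallmatrix} 1 & f \\ 0 & 1 \end{smallmatrix}\right) \cdot 0$
  identifies $t^{-1}\CC[t^{-1}]$ with $S_0$, and $T$ scales $f$ by $\alpha$. If $f$ has a pole of order $j$, this matrix has elementary divisors $t^{-j}$ and $t^j$, so the point lies in $\Gr^{j\alpha^\vee}$. Hence $Y_\lambda$ is the span of $t^{-1},\ldots,t^{-k}$, and $e^T_0(Y_\lambda) = \alpha^{-k}$. Let $v$ be the only MV basis vector of $V(\lambda)_0$. Proposition \ref{prop:coordinates} gives $r(v) = \alpha^k u_\lambda$, and therefore
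  \begin{align*}
    s\, r(v) = (-1)^k\, r(v).
  \end{align*}

  For the root $\SL_2$ of $G^\vee$, the module $V(\lambda)$ is the space of forms of degree $2k$ in two variables $x,y$. Its zero weight space is spanned by $x^k y^k$, and $s$ lifts to the substitution $(x,y) \mapsto (y,-x)$. So $sv = (-1)^k v$ as well.
\end{proof}

\subsection{The general case}

\begin{Proposition}
  \label{prop:general}
  For any $G$, the map $r_\cF$ is $W$-equivariant for all $\cF \in \Sat_G$.
\end{Proposition}

\begin{proof}
  It is enough to treat a simple reflection $s_\alpha$. In the notation of \S\ref{sec:levi}, we have closed inclusions $\{0\} \subseteq q^{-1}(0) \subseteq S_0$. So restriction from $S_0$ to $0$ factors as
  \begin{align*}
    \RGc(S_0,\cF) \longrightarrow \RGc(q^{-1}(0),\cF) \longrightarrow \cF|_0 .
  \end{align*}
  By \eqref{eq:base-change}, the first arrow is the restriction $\RGc(S_0^L,\cF_L) \rightarrow \cF_L|_0$. Thus $r_\cF$ is the composite
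  \begin{align*}
    Q \otimes V(\cF)_0 \overset{\sim}{\longrightarrow} Q \otimes V(\cF_L)_0 \xrightarrow{\ r_{\cF_L}\ } M(\cF_L) \longrightarrow M(\cF).
  \end{align*}
  The first map commutes with $s_\alpha$ by Theorem \ref{thm:levi}. The second does so by Proposition \ref{prop:rank-one} for $L$. Since $q^{-1}(0)$ and $\{0\}$ are $L$-stable, the third is induced by a morphism in $D_L(\pt)$, and it commutes with $s_\alpha$ by \S\ref{sec:weyl}.
\end{proof}

\section{The Weyl group action in terms of equivariant multiplicities}

\begin{Theorem}
  \label{thm:main}
  Let $G$ be a connected complex reductive group, and let $\lambda$ be a dominant coweight in the coroot lattice. The linear map $H_\top(\overline{\Gr^\lambda} \cap S_0) \rightarrow Q$ sending $[Z]$ to $e^T_0(Z)$ for each MV cycle $Z$ is $W$-equivariant. In particular, this holds for $G = \SL_d$ and $\lambda \leq d\omega_1$.
\end{Theorem}

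\begin{proof}
  Under the $W$-equivariant identification $\Hom_\CC(V(\lambda)_0^*,Q) = Q \otimes V(\lambda)_0$, this map is the tensor
  \begin{align*}
    \xi = \sum_{Z \in \Irr(Y_\lambda)} e^T_0(Z) \otimes v_Z ,
  \end{align*}
  so we must show that $\xi$ is invariant. The isomorphism $r_{\IC_\lambda}$ is equivariant by Proposition \ref{prop:general}, and by Proposition \ref{prop:coordinates} it sends $\xi$ to the invariant vector $u_\lambda$.
\end{proof}

\begin{Remark}
  The comparison with Springer theory, which is an intermediate step in \cite{Muthiah}, can now be read off from the theorem. Let $G = \SL_d$, and view $\lambda \leq d\omega_1$ as a partition of $d$ with nilpotent orbit $\OO_\lambda$. Lusztig's embedding \cite{Lusztig} identifies $Y_\lambda$ $T$-equivariantly with $\overline{\OO_\lambda} \cap \fu$, where $\fu$ is the Lie algebra of $U$. The components of this intersection are the orbital varieties. Hotta's theorem \cite{Hotta} says that $[Z] \mapsto e^T_0(Z)$ is injective on their span, and equivariant for the sign twist of the Springer action (normalized so that the regular orbit gives the trivial module). By Theorem \ref{thm:main}, the Geometric Satake action on $H_\top(Y_\lambda)$ must equal this twisted Springer action.
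\end{Remark}

\end{document}
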